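\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ba}{\mathbf{a}}
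\newcommand{\bd}{\mathbf{d}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Bott Vanishing via Vanishing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wei proved a Bott-type vanishing for mixed Hodge modules on a smooth projective toric variety, or on a toric compactification of a quasi-abelian variety, assuming that the module is non-characteristic along all boundary strata. We show that this vanishing holds for a mixed Hodge module if and only if the tautological class is nef on its projectivized characteristic variety. For an arbitrary mixed Hodge module we prove it in two explicit ranges, and we give examples showing that both are sharp.
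\end{abstract}
\maketitle

\section{Introduction}
Let $\cL$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$. By the Kodaira--Akizuki--Nakano theorem, $H^k(X,\Omega^p_X\otimes\cL)$ vanishes for $p+k>n$. If $X$ is toric, Bott Vanishing says that it vanishes for all $k\geq1$. Saito \cite{Sa90} extended the first theorem to the graded de Rham complex of any mixed Hodge module $\cM$. Wei \cite{WeiB} found the corresponding extension of the second: on a toric variety, each \emph{term} of that complex has no higher cohomology after twisting by $\cL$. His theorem allows logarithmic poles and a positivity condition of Kawamata--Viehweg type, but it requires $\cM$ to be non-characteristic along every torus-invariant stratum.

Related vanishings were known on abelian varieties \cite{PS13} and for Hodge ideals on $\PP^n$ \cite{MP19}. Dutta \cite{Dut} treated Hodge ideals on toric varieties, under a positivity assumption on $\cL$ that grows with the index of the ideal. For constant coefficients, Wei's theorem has since been extended to singular toric varieties \cite{WeiT}; see also \cite{Fuj07}. In this paper we keep $X$ smooth and determine exactly which mixed Hodge modules satisfy Bott Vanishing.

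Let $D=D_1+\dots+D_r$ be a simple normal crossing (SNC) divisor on $X$, and put $T^p_X(-\log D)=\wedge^pT_X(-\log D)$. For $\bd\in\R^r$, write $\bd D=\sum d_jD_j$ and $|\bd|=\sum d_j$. The notation $\0\leq\bd\leq\1$ means that $0\leq d_j\leq 1$ for all $j$. Let $(\cM,F_\bullet)$ be the filtered right $\sD$-module underlying a nonzero graded-polarizable $\C$-mixed Hodge module on $X$. Let $i_0$ be the smallest index with $F_{i_0}\cM\neq0$, and let $\Ch(\cM)\subset T^*X$ be the characteristic variety.

For a closed cone $C$ in a vector bundle, $\PP(C)$ denotes the variety of lines in $C$, and $\cO(1)$ is the dual of the tautological subbundle. Let $\pi:\PP(T^*X)\to X$ be the projection and $\xi=c_1(\cO(1))$. Let $\Lambda_D\subset T^*X$ be the union of the zero section and the conormal bundles of all intersections of the $D_j$, and set
$$B=B(\cM,D)=\PP\big(\Ch(\cM)\cap\Lambda_D\big).$$
Under the non-characteristic hypothesis of \cite{WeiB}, $B$ is empty.

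Our first two results concern pairs for which $T_X(-\log D)$ is trivial. These include the smooth projective toric varieties, and the smooth projective toric-bundle compactifications of quasi-abelian varieties.

\begin{thm}\label{T: criterion}
Assume that $T_X(-\log D)$ is trivial. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\xi$ is nef on $\PP(\Ch(\cM))$.
\item $\xi$ is nef on $B$.
\item For every reduced divisor $D'\leq D$, and every line bundle $\cL$ such that $\cL(-\bd D')$ is an ample $\R$-divisor class for some $\0\leq\bd\leq\1$, we have
$$H^k\big(X,T^p_X(-\log D')\otimes\Gr^F_i\cM\otimes\cL\big)=0$$
for all $i\in\Z$, $p\geq0$ and $k\geq1$.
\item $H^k(X,\Gr^F_i\cM\otimes\cL)=0$ for all ample $\cL$, all $i\in\Z$ and all $k\geq1$.
\end{enumerate}
\end{thm}

The implication (2)$\Rightarrow$(3) for $B=\emptyset$ gives \cite[Theorems 1.1--1.3]{WeiB}. Here are three other special cases.

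First, $\xi$ is $\pi$-ample, so (3) holds as soon as $\cM$ is non-characteristic outside a finite set. Second, on a toric surface, $\PP(\Lambda_D)$ consists of fibres of $\pi$ and of the curves $\PP(T^*_{D_j}X)$, on which $\xi$ has degree $D_j^2$. So (3) fails exactly when $\Ch(\cM)$ contains the conormal bundle of a negative invariant curve. Third, let $\cM$ be the direct image of $\omega_Z$, for a smooth subvariety $Z\subset X$ in arbitrary position. The theorem says that the normal bundle $N_{Z/X}$ is nef if and only if
$$H^k(Z,\omega_Z\otimes\Sym^iN_{Z/X}\otimes\cL)=0$$
for all $i\geq0$, $k\geq 1$ and all ample $\cL$ on $X$. This may be compared with \cite{Zin}, which treats submanifolds of toric varieties that have ample normal bundle and satisfy a transversality condition.

Theorem \ref{T: criterion} comes from a statement with no hypothesis on $\cM$. We measure the failure of nefness in two ways. For an ample $\R$-divisor class $A$, put
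$$\tau(A)=\sup\{s\geq0\mid \pi^*A+s\xi\text{ is nef on }B\}\in(0,\infty].$$
Let $\nu=\nu(\cM,D)$ be the dimension of the Zariski closure of $\bigcup\pi(\Gamma)$, where $\Gamma$ runs over the irreducible curves in $B$ with $\xi\cdot\Gamma<0$. If there is no such curve, put $\nu=0$. Thus $\xi$ is nef on $B$ if and only if $\tau(A)=\infty$, if and only if $\nu=0$.

\begin{thm}\label{T: range}
Assume that $T_X(-\log D)$ is trivial, and let $\cM$ be arbitrary. Let $D'\leq D$ be reduced, and let $\cL$ be a line bundle such that $A=\cL(-\bd D')$ is ample, with $\0\leq\bd\leq\1$. Then
$$H^k\big(X,T^p_X(-\log D')\otimes\Gr^F_i\cM\otimes\cL\big)=0$$
in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k\geq1$ and $i-i_0+p+|\bd|<\tau(A)$;
\item $k>\nu$, with $i$ and $p$ arbitrary.
\end{enumerate}
\end{thm}

On a toric variety, $T_X$ is a quotient of $\bigoplus\cO_X(D_j)$. So $s<\tau(\cL)$ whenever $\cL$ and all $\cL(sD_j)$ are ample, and the ampleness condition of \cite{Dut} implies the inequality in (a) for $p=0$ and $\bd=\0$.

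The main step does not need $T_X(-\log D)$ to be trivial. The action of logarithmic vector fields on $\Gr^F_\bullet\cM$ defines the Koszul complex
$$\Sp_i(\cM,D)=\big[\Gr^F_{i-n}\cM\otimes T^n_X(-\log D)\to\dots\to\Gr^F_i\cM\big]$$
in degrees $-n,\dots,0$.

\begin{thm}\label{T: log}
Let $(X,D)$ be any smooth projective SNC pair, and let $\cM$ be arbitrary. Let $\cL$ be a line bundle such that $A=\cL(-\bd D)$ is ample, with $\0\leq\bd\leq\1$. Then $\HH^k(X,\Sp_i(\cM,D)\otimes\cL)=0$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k\geq1$ and $i-i_0+|\bd|<\tau(A)$;
\item $k>\nu$.
\end{enumerate}
\end{thm}

In the non-characteristic case, Wei obtains this by identifying $\cM$ with a step of the multi-indexed $V$-filtration of $\cM(*D)$. That identification fails in general. Instead, we extract $N$-th roots of the bundles $\cO_X(D_j)$ and realize $\Sp_i(\cM,D)$ inside the Koszul complex of the function $w=\sum t_jz_j^N$ on a vector bundle over $X$, where $t_j$ is an equation of $D_j$. The vanishing cycles of $w$ live on a cone whose projectivization is finite over $B$, and we apply Saito Vanishing to them.

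Several ingredients are borrowed. The function $w$ is a variant of the Cayley trick. Comparing the Koszul complex of a function with its vanishing cycles is the idea behind the Barannikov--Kontsevich theorem and Sabbah's version of it for Hodge modules \cite{Sab99}. The passage from Theorem \ref{T: log} to Theorem \ref{T: range} combines the induction of \cite[Lemma 2.5]{PS13}, also used in \cite{WeiB}, with an Euler-type resolution as in \cite{MP19,Dut}. We do not treat singular $X$, where the sheaves $\Gr^F_i\cM$ depend on an embedding.

The proofs are in \S2. In \S3 we show that both ranges in Theorem \ref{T: range} are sharp, and that Theorem \ref{T: criterion} fails if $T_X(-\log D)$ is only globally generated.

\section{The proof of the vanishing theorems}
In this section we use left $\sD$-modules. We write $F_i\cM=\omega_X\otimes F_i\cM^\ell$ and $\cE_i=\Gr^F_i\cM^\ell$. Overall shifts of a Hodge filtration play no role and are ignored. The complex $\Sp_i(\cM,D)$ then has the term
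\begin{equation}\label{E: Sp}
\Omega^c_X(\log D)(-D)\otimes\cE_{i-n+c}
\end{equation}
in degree $c-n$, and its differential is the Higgs field $\vartheta=\sum_\alpha (dx_\alpha\wedge)\otimes\partial_{x_\alpha}$. For a filtered left $\sD$-module $\cN$ on a smooth variety $P$ of dimension $m$, we write $\DR_h(\cN)$ for the graded de Rham complex with $\Omega^c_P\otimes\Gr^F_{h-m+c}\cN$ in degree $c-m$.

We use the following standard facts about an algebraic mixed Hodge module $\cN$ on $P$. They are due to Saito; for the theory with complex coefficients see \cite{SS} and \cite[Appendix A]{DV}.

\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item (\cite[\S3.5]{Sa88}, \cite[\S2]{Sa90}.) Let $f:P'\to P$ be a morphism of smooth varieties such that $df^*$ kills no nonzero covector of $\Ch(\cN)$. Assume that $f$ is flat, or is the inclusion of a divisor whose equation is a nonzerodivisor on $\Gr^F\cN$. Then $(f^*\cN,f^*F_\bullet)$ underlies a mixed Hodge module, with graded pieces $f^*\Gr^F_\bullet\cN$ and characteristic variety $df^*(P'\times_P\Ch(\cN))$.

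\item (\cite[\S\S3.1--3.5]{Sa88}, \cite[\S2]{Sa90}.) Along a smooth divisor $\{u=0\}$, $\cN$ has the Kashiwara--Malgrange filtration $V^\beta$. It is decreasing, exhaustive and discretely indexed by $\R$. Each $V^\beta$ is stable under the ring $V^0\sD_P$ generated by functions and by vector fields tangent to the divisor, and $u\partial_u-\beta$ is nilpotent on $\Gr_V^\beta$. If $P=Y\times\A^1$ with coordinate $u$, then with the induced filtrations $F$:
\begin{enumerate}[label=(\roman*)]
\item $\Gr^FV^0\cN$ is coherent over $\Gr^FV^0\sD_P$;
\item $\partial_u:F_h\Gr_V^\beta\to F_{h+1}\Gr_V^{\beta-1}$ is bijective for $\beta<0$;
\item for $-1\leq\beta<0$, $\Gr_V^\beta$ underlies a mixed Hodge module on $Y$, supported at the points where $du\in\Ch(\cN)$.
\end{enumerate}

\item (See also \cite[Theorem 1]{Wei20}.) Let $\jmath:P\to\bar P$ be the complement of a smooth divisor $H$ in a smooth variety. Then $\jmath_*\cN$ underlies a mixed Hodge module, with $F_hV^0\jmath_*\cN=V^0\jmath_*\cN\cap\jmath_*F_h\cN$. The inclusion of $\Omega^\bullet_{\bar P}(\log H)\otimes V^0\jmath_*\cN$ in the de Rham complex of $\jmath_*\cN$ is a filtered quasi-isomorphism.

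\item (Saito Vanishing, \cite[\S2.g]{Sa90}, \cite[Theorem 2.1]{Sch16}.) If $P$ is projective and the line bundle $\cA$ is ample on the support of $\cN$, then $\HH^k(P,\DR_h(\cN)\otimes\cA)=0$ for all $h$ and all $k\geq1$.
\end{enumerate}

If $\cM$ has a rational structure, one can stay within Saito's original theory. The modules in (H2)(iii) are then filtered direct summands of modules underlying mixed Hodge modules, and (H3) and (H4) pass to such summands.

We first prove two vanishings on a vector bundle $q:Y\to X$. Put $m=\dim Y$, and let $\epsilon$ be the Euler vector field along the fibres. The sheaves $q_*\Omega^c_Y$ are graded by \emph{weight}: a linear fibre coordinate $z$ and its differential $dz$ have weight $1$. We fix an ample line bundle $\cA$ on $X$, and use the same letter for its pull-backs.

\begin{definition}
A mixed Hodge module $\Phi$ on $Y$ is \emph{homogeneous} if, for some $\lambda_0\in\R$, we have $q_*\Phi=\bigoplus_{\lambda\in\lambda_0+\Z}\Phi_\lambda$ with $\epsilon-\lambda$ locally nilpotent on $\Phi_\lambda$, and each $q_*F_h\Phi$ is a graded subsheaf.
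\end{definition}

In this case $q_*\DR_h(\Phi)$ is a direct sum of complexes $(q_*\DR_h(\Phi))_\lambda$, according to total weight.

\begin{prop}\label{P: homogeneous}
Let $\Phi$ be homogeneous and supported on a closed cone $C\subset Y$. Let $\mu$ be a positive integer such that $\cA\otimes\cO(\mu)$ is ample on $\PP(C)$. Then
$$\HH^k\big(X,(q_*\DR_h(\Phi))_\lambda\otimes\cA\big)=0$$
for all $h$, all $\lambda\leq\mu$ and all $k\geq1$.
\end{prop}

\begin{proof}
Let $\jmath:Y\to\bar Y$ be the projective completion, $H=\PP(Y)$ the divisor at infinity, and $\bar C$ the closure of $C$. Then $\cO(H)|_H=\cO(1)$ and $\bar C\cap H=\PP(C)$. For $s$ slightly larger than $\mu$, the class $\cA+sH$ is nef on $\bar C$: it is ample on $\PP(C)$, and both $\cA$ and $H$ are nonnegative on curves not contained in $H$. For small $s>0$ it is ample on $\bar Y$. Hence $\cA(\mu H)$ is ample on $\bar C$.

Put $V^0=V^0\jmath_*\Phi$, taken along $H$. Let $\cJ$ be the twisted graded logarithmic de Rham complex, with
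$$\Omega^c_{\bar Y}(\log H)\otimes\Gr^F_{h-m+c}V^0\otimes\cO(\mu H)$$
in degree $c-m$. By (H3) and (H4),
\begin{equation}\label{E: J}
\HH^k(\bar Y,\cJ\otimes\cA)=0\quad\text{for }k\geq1.
\end{equation}
The formula for $F_\bullet V^0$ in (H3) shows that $\cJ$ is a subcomplex of $\jmath_*\DR_h(\Phi)$. Each term of the quotient $Q$ is the tensor product of $\Omega^c_{\bar Y}(\log H)$ with a subquotient of $\jmath_*\Phi/V^0(\mu H)$.

Since $\epsilon$ is tangent to $H$, it preserves $V^0$. So all these sheaves are equivariant for the scaling action of $\mathbb G_m$, with weights normalized to lie in $\lambda_0+\Z$. Near a point of $H$, use coordinates on $X$ together with $v=1/z_1$ and the ratios $z_j/z_1$, for suitable fibre coordinates $z_j$. Then $H=\{v=0\}$, $v$ has weight $-1$, and $\epsilon=-v\partial_v$. The generalized eigenvalues of $v\partial_v$ on $\jmath_*\Phi/V^0$ are negative, so this quotient has only positive weights. Therefore $\jmath_*\Phi/v^{-\mu}V^0$ has only weights $>\mu$. The bundles $\Omega^c_{\bar Y}(\log H)$ and $\cA$ have local frames of weight $0$ along $H$.

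Thus $Q\otimes\cA$ is supported on the pointwise fixed divisor $H$, and its local sections have only weights $>\mu$. The same holds for its hypercohomology. As $\jmath$ and $q$ are affine, for $\lambda\leq\mu$ we get
$$\HH^k(\bar Y,\cJ\otimes\cA)_\lambda\simeq\HH^k\big(X,(q_*\DR_h(\Phi))_\lambda\otimes\cA\big),$$
and (\ref{E: J}) concludes the proof.
\end{proof}

Now let $w$ be a regular function on $Y$ of weight $N\geq1$. Consider the complex on $X$
$$\cK=\Big(q_*\Omega^\bullet_Y\otimes\bigoplus_l\cE_l,\ \ \vartheta-dw\wedge\Big),$$
with $c$-forms in degree $c-m$. For $e\in\frac1N\Z$, let $\cK_e$ be the sum of the pieces $(q_*\Omega^c_Y)_b\otimes\cE_l$, with $b$ the weight, for which
\begin{equation}\label{E: e}
l+m-c+b/N=e.
\end{equation}
Both $\vartheta$ and $dw\wedge$ preserve the left-hand side, so $\cK_e$ is a subcomplex. It has finitely many nonzero pieces, because $b\geq0$ and $l\geq i_0$. Define the closed cone
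$$C=\{y\in Y\mid dw(y)\in dq^*(\Ch(\cM)_{q(y)})\}.$$

\begin{prop}\label{P: potential}
Assume that $\mu=N(e-i_0)$ is positive and that $\cA\otimes\cO(\mu)$ is ample on $\PP(C)$. Then $\HH^k(X,\cK_e\otimes\cA)=0$ for $k\geq1$.
\end{prop}

\begin{proof}
Let $\cN=q^*\cM^\ell$. Its direct image under the graph embedding $Y\to Y\times\A^1$ of $w$ is the mixed Hodge module
$$\cN_w=\bigoplus_{j\geq0}\cN\,\partial_u^j\delta,\qquad F_h\cN_w=\bigoplus_{j\geq0}F_{h-j}\cN\,\partial_u^j\delta.$$
For a section $\sigma$ of $\cN$ and a vector field $\zeta$ on $Y$, we have
\begin{align*}
\zeta(\sigma\partial_u^j\delta)&=(\zeta\sigma)\partial_u^j\delta-\zeta(w)\sigma\partial_u^{j+1}\delta,\\
u(\sigma\partial_u^j\delta)&=w\sigma\partial_u^j\delta-j\sigma\partial_u^{j-1}\delta.
\end{align*}
We regard $\cN_w$ and the steps $V^\beta$ of its $V$-filtration along $u=0$ as filtered $\sD_Y$-modules. All de Rham complexes below are taken on $Y$.

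Give $\cM^\ell$ weight $0$ and $\partial_u^j\delta$ weight $-N(j+1)$. Since $\epsilon(w)=Nw$, the formulas above show that
$$\Theta=\epsilon+Nu\partial_u$$
acts on $q_*\cN_w$ as multiplication by the weight. It preserves every $F_h$ and every $V^\beta$, so both filtrations are graded.

\emph{Step 1: $\cK_e$ is a weight space of $\DR_h(\cN_w)$.}
The complex $q_*\DR_h(\cN_w)$ is the sum of the pieces
$$(q_*\Omega^c_Y)_b\otimes\cE_l\,\partial_u^j\delta,\qquad j=h-(l+m-c)\geq0,$$
and its differential is $\vartheta-(dw\wedge)\partial_u$. Such a piece has weight
$$b-N(j+1)=N\big(l+m-c+b/N-h-1\big).$$
This equals $\gamma:=N(e-h-1)$ exactly when (\ref{E: e}) holds. In that case $j=h-e+b/N$, so the condition $j\geq0$ is automatic if $h\geq e$. Hence
\begin{equation}\label{E: weight space}
\cK_e\simeq(q_*\DR_h(\cN_w))_\gamma\quad\text{for every integer }h\geq e.
\end{equation}

\emph{Step 2: $\DR_h(V^0)$ is acyclic for $h\gg0$.}
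By (H2)(i), $\Gr^FV^0$ is finitely generated over $\Sym T_Y[u,u\partial_u]$. On $\Gr^F\cN_w$, the function $u$ acts as $w$. The symbol of $Nu\partial_u$ acts as the symbol of $-\epsilon$, because $\Theta$ preserves $F$. So the submodule $\Gr^FV^0$ is finitely generated over $\Sym T_Y$. Its Koszul homology is finitely generated and killed by $T_Y$, so it is nonzero in only finitely many degrees $h$. We fix $h\geq e$ with $\DR_h(V^0)$ acyclic.

\emph{Step 3: the vanishing cycles.}
The coherent sheaf $F_h\cN_w$ lies in some $V^\beta$. Therefore $\DR_h(\cN_w)/\DR_h(V^0)$ has a finite filtration, compatible with weights, whose graded pieces are complexes $\DR_h(\Phi^\beta)$ with $\Phi^\beta=\Gr_V^\beta\cN_w$ and $\beta<0$. By (\ref{E: weight space}), it suffices to show that
\begin{equation}\label{E: pieces}
\HH^k\big(X,(q_*\DR_h(\Phi^\beta))_{\Theta=\gamma}\otimes\cA\big)=0\quad\text{for }k\geq1,\ \beta<0,
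\end{equation}
where the subscript means total weight $\gamma$ for the grading induced from $\cN_w$.

Put $j=\lceil-1-\beta\rceil\geq0$, so that $-1\leq\beta+j<0$. By (H2)(ii), $\partial_u^j$ identifies $(\Phi^{\beta+j},F_{\bullet-j})$ with $(\Phi^\beta,F_\bullet)$. So $\Phi^\beta$ underlies a mixed Hodge module, by (H2)(iii). It is supported on $C$, because $du\in\Ch(\cN_w)$ at $(y,0)$ implies $dw(y)\in\Ch(\cN)$.

We may assume that $F_h\Phi^\beta\neq0$, since otherwise $\DR_h(\Phi^\beta)=0$. Then $F_{h-j}\cN_w\neq0$, so
$$-1-\beta\leq j\leq h-i_0.$$
Since $u\partial_u-\beta$ is nilpotent on $\Phi^\beta$, so is $\epsilon-(\Theta-N\beta)$. Hence $\Phi^\beta$ is homogeneous, and the complex in (\ref{E: pieces}) is $(q_*\DR_h(\Phi^\beta))_\lambda$ with
$$\lambda=\gamma-N\beta=N(e-h-1-\beta)\leq N(e-i_0)=\mu.$$
Proposition \ref{P: homogeneous} now gives (\ref{E: pieces}).
\end{proof}

To apply this we need roots of the line bundles $\cO_X(D_j)$. Until the end of the proof of Theorem \ref{T: log}, we allow the smooth divisors $D_j$ to be disconnected or empty. Fix an algebraic Whitney stratification $X=\bigsqcup S$ such that
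$$\Ch(\cM)\cup\Lambda_D\subset\bigcup_S T^*_SX.$$
We call a morphism $f:X'\to X$ of smooth varieties \emph{transversal} if, for each $x'\in X'$, the map $df^*$ is injective on the conormal space at $f(x')$ of the stratum through that point.

\begin{prop}\label{P: transversal}
Let $f:X'\to X$ be a transversal finite surjection, or the inclusion of a general member of a very ample linear system. Let $\cM'$ be the mixed Hodge module given by $f^*\cM^\ell$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f^*D$ is SNC, and $df^*$ gives a bijective morphism $X'\times_XB\to B(\cM',f^*D)$ compatible with the bundles $\cO(1)$.
\item If $f$ is surjective, then $\Sp_i(\cM,D)$ is a direct summand of $f_*\Sp_i(\cM',f^*D)$.
\end{enumerate}
Moreover, for each $N\geq1$ there is a transversal finite surjection $f$ such that every $\cO_{X'}(f^*D_j)$ is an $N$-th power.
\end{prop}

\begin{proof}
A general very ample divisor is transversal, and it avoids the images of the finitely many associated points of $\Gr^F\cM$ on $T^*X$. So (H1) applies in both cases. At a point $f(x')$, the fibres of $\Ch(\cM)$ and $\Lambda_D$ lie in one vector space on which $df^*$ is injective. Hence $f^*D$ is SNC, and $df^*$ maps the intersection of these two fibres bijectively onto the intersection of their images. This proves (i).

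For (ii), the trace $f_*\Omega^\bullet_{X'}\to\Omega^\bullet_X$ is $\Omega^\bullet_X$-linear, and after division by $\deg f$ it splits the pull-back of forms. As $f^*D$ is reduced, $f$ is \'etale over the generic points of $D$. So the trace sends $f_*\Omega^c_{X'}(\log f^*D)$ to $\Omega^c_X(\log D)$. By (\ref{E: Sp}) and the projection formula, this gives a splitting that commutes with $\vartheta$.

For the last statement we use the covers of Bloch and Gieseker \cite{BG71}. Embed $X$ in a product $P$ of projective spaces so that each $\cO_X(D_j)$ is restricted from $P$. Let $\rho:P\to P$ raise all coordinates to the $N$-th power, and let $g$ be a general element of the product of the linear groups. Let $f:X'\to X$ be the base change of $g\circ\rho$. By Kleiman's transversality theorem \cite{Kle74}, $X'$ is smooth, and each scheme $f^{-1}(S)$ is smooth of dimension $\dim S$. So $f$ is transversal. Since $(g\circ\rho)^*$ is multiplication by $N$ on $\operatorname{Pic}(P)$, any connected component of $X'$ will do.
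\end{proof}

\begin{proof}[Proof of Theorem \ref{T: log}]
(a) We may assume that $i\geq i_0$. We may also assume that $r\geq1$, since for $D=0$ the statement is (H4).

As $\pi^*A+s\xi$ is ample for small $s>0$, it is ample on $B$ for all $0<s<\tau(A)$. Choose $s$ with $i-i_0+|\bd|<s<\tau(A)$. Ampleness of $A$, and of $\pi^*A+s\xi$ on $B$, are open conditions on $\bd$. So we may perturb $\bd$ and assume that $\bd=\ba/N$ for integers $0<a_j<N$.

The cover of Proposition \ref{P: transversal} changes neither $i_0$ nor $\tau(A)$, and it suffices to prove the vanishing on that cover. So we may assume that $\cO_X(D_j)=\cR_j^N$ for line bundles $\cR_j$. Put $\cR^{\ba}=\bigotimes\cR_j^{a_j}$. Then $\cA=\cL\otimes(\cR^{\ba})^{-1}$ is an ample line bundle of class $A$.

Let $Y=\Spec_X\Sym(\cR_1\oplus\dots\oplus\cR_r)$, so that $m=n+r$. A local generator $z_j$ of $\cR_j$ is a fibre coordinate on $Y$. The canonical section of $\cO_X(D_j)$ is a global function on $Y$, locally of the form $t_jz_j^N$, where $t_j$ is an equation of $D_j$. We take
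$$w=\sum_{j=1}^rt_jz_j^N,\qquad e=i+|\bd|.$$

We first check the hypothesis of Proposition \ref{P: potential}. We have
$$dw=\sum_jz_j^Ndt_j+N\sum_jt_jz_j^{N-1}dz_j.$$
So $(x,z)\in C$ if and only if $t_j(x)z_j=0$ for all $j$ and $\sum z_j^Ndt_j\in\Ch(\cM)_x$. The $dt_j$ with $x\in D_j$ are linearly independent. Hence $(x,z)\mapsto\sum z_j^Ndt_j$ defines a finite morphism $\PP(C)\to B$ over $X$, which pulls $\cO(1)$ back to $\cO(N)$. For $\mu=N(e-i_0)>0$, the class of $\cA\otimes\cO(\mu)$ on $\PP(C)$ is therefore the pull-back of $\pi^*A+(i-i_0+|\bd|)\xi$, which is ample on $B$. We conclude that
\begin{equation}\label{E: K}
\HH^k(X,\cK_e\otimes\cA)=0\quad\text{for }k\geq1.
\end{equation}

It remains to find $\Sp_i(\cM,D)\otimes\cR^{\ba}$ in $\cK_e$. Multiplying the $z_j$ by $N$-th roots of unity preserves $w$, so $\cK$ splits according to characters. Let $\cK^{\ba}$ be the summand on which this group acts as it does on $z^{\ba}=\prod z_j^{a_j}$. Let $\cP$ be the vector bundle on $X$ spanned by $\Omega^1_X$ and the forms $dz_j/z_j$. Because $0<a_j<N$, we have locally
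$$\cK^{\ba}=z^{\ba}\,\cO_X[z_1^N,\dots,z_r^N]\otimes\wedge^\bullet\cP\otimes\bigoplus_l\cE_l,$$
and
$$dw=\sum_jz_j^N\eta_j,\qquad\text{where }\ \eta_j=dt_j+Nt_j\frac{dz_j}{z_j}.$$

The $\eta_j$ are linearly independent in every fibre of $\cP$. Since $\eta_j=z_j^{-N}d(t_jz_j^N)$, it spans a globally defined line subbundle isomorphic to $\cO_X(-D_j)$. We obtain an exact sequence
$$0\to\bigoplus_j\cO_X(-D_j)\to\cP\to\Omega^1_X(\log D)\to0,$$
where the last map is the identity on $\Omega^1_X$ and sends $dz_j/z_j$ to $-dt_j/(Nt_j)$. This map does not depend on the choice of the $z_j$. Now consider
$$\cK'=z^{\ba}\,(\wedge^\bullet\cP)\wedge\eta_1\wedge\dots\wedge\eta_r\otimes\bigoplus_l\cE_l\ \subset\ \cK^{\ba}.$$
It is globally defined, killed by $dw\wedge$, and stable under $\vartheta$. By the exact sequence, its term in degree $c-n$ is $\cR^{\ba}\otimes\Omega^c_X(\log D)(-D)\otimes\bigoplus_l\cE_l$. These forms have degree $c+r$ and weight $|\ba|$, so (\ref{E: e}) selects $l=i-n+c$. Thus
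$$\cK'\cap\cK_e\simeq\Sp_i(\cM,D)\otimes\cR^{\ba}.$$

For the differential $dw\wedge$ alone, $\cK^{\ba}$ is locally a direct sum of Koszul complexes of the polynomial variables $z_1^N,\dots,z_r^N$, with coefficients in the $\cE_l$. The subcomplex $\cK'$ maps isomorphically onto its cohomology. Using the finite filtration by $l$, we see that $\cK'\cap\cK_e\to\cK^{\ba}\cap\cK_e$ is a quasi-isomorphism for the full differential. The target is a direct summand of $\cK_e$, and $\cR^{\ba}\otimes\cA=\cL$. So (a) follows from (\ref{E: K}).

(b) We use induction on $\nu$. If $\nu=0$, then $\tau(A)=\infty$ and (a) applies. Let $\nu\geq1$, which forces $n\geq2$, and fix $i$. Let $H$ be a general member of a high multiple of a very ample linear system, and let $\cM_H$ be the restriction of $\cM$ given by Proposition \ref{P: transversal}. Part (i) of that proposition shows that $\nu(\cM_H,D|_H)\leq\nu-1$.

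At a point of $H$, the conormal line of $H$ is not contained in the conormal space of the stratum, while the fibres of $\Ch(\cM)$ and $\Lambda_D$ are. Hence $B(\cM,D+H)=B(\cM,D)$. Taking the multiple high enough, we have $\tau(A+H)>i-i_0+|\bd|$.

The equation of $H$ is a nonzerodivisor on each $\cE_l$. So the residue sequences along $H$ give, by (\ref{E: Sp}), an exact sequence of complexes
$$0\to\Sp_i(\cM,D)\to\Sp_i(\cM,D+H)\otimes\cO_X(H)\to\Sp_i(\cM_H,D|_H)\to0.$$
Twist it by $\cL$. The middle complex has no hypercohomology in positive degrees, by (a) applied to $\cL(H)$ with coefficient $0$ on $H$. The last one has none in degrees $>\nu-1$, by induction. So the first has none in degrees $>\nu$.
\end{proof}

From now on $T_X(-\log D)$ is trivial and the $D_j$ are irreducible. We need the following version of the toric Euler sequence.

\begin{prop}\label{P: Euler}
Write $D=D'+\sum_{j\in J}D_j$. Then $T^p_X(-\log D')$ has a finite left resolution by direct sums of line bundles $\cO_X(\sum_{j\in I}D_j)$ with $I\subset J$ and $|I|\leq p$.
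\end{prop}

\begin{proof}
The bundle $T_X(-\log D)|_{D_j}$ has a canonical section, locally $t_j\partial_{t_j}$. Since the bundle is trivial and $D_j$ is connected and projective, this section extends to a global section $\theta_j$ of $T_X(-\log D)$. Near $D_j$ we have $\theta_j/t_j\in\partial_{t_j}+T_X(-\log D)$. So for $j\in J$, multiplication by $\theta_j$ defines a map $\cO_X(D_j)\to T_X(-\log D')$, and these maps induce an isomorphism
$$\bigoplus_{j\in J}\cO_X(D_j)/\cO_X\simeq T_X(-\log D')/T_X(-\log D).$$
With $\cW=T_X(-\log D)\oplus\bigoplus_{j\in J}\cO_X(D_j)$, we get an exact sequence
$$0\to\cO_X^{J}\to\cW\to T_X(-\log D')\to0.$$
The associated Koszul resolution of $T^p_X(-\log D')$ has the terms $\Sym^c(\cO_X^J)\otimes\wedge^{p-c}\cW$, for $0\leq c\leq p$. They have the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: range}]
Put $k_0=0$ in case (a) and $k_0=\nu$ in case (b). We have to prove vanishing for $k>k_0$.

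First let $p=0$. We extend $\bd$ by zero to all of $D$ and use induction on $i$, the case $i<i_0$ being trivial. Let $Q$ be the quotient of $\Sp_i(\cM,D)$ by its last term $\Gr^F_i\cM$. For $c\geq1$, the term of $Q$ in degree $-c$ is a direct sum of copies of $\Gr^F_{i-c}\cM$. By induction, $\HH^{k-1}(X,Q\otimes\cL)=0$ for $k>k_0$. The exact sequence
$$\HH^{k-1}(X,Q\otimes\cL)\to H^k(X,\Gr^F_i\cM\otimes\cL)\to\HH^k(X,\Sp_i(\cM,D)\otimes\cL)$$
and Theorem \ref{T: log} give the claim.

For general $p$, the resolution of Proposition \ref{P: Euler} is locally split, so it stays exact after tensoring with $\Gr^F_i\cM\otimes\cL$. It therefore suffices to show that $\Gr^F_i\cM\otimes\cL_I$ has no cohomology in degrees $>k_0$, where $\cL_I=\cL(\sum_{j\in I}D_j)$, $I\subset J$ and $|I|\leq p$. The divisor $\Delta=\bd D'+\sum_{j\in I}D_j$ has coefficients in $[0,1]$ with sum at most $|\bd|+p$, and $\cL_I(-\Delta)=A$. So the case $p=0$ applies.
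\end{proof}

\begin{proof}[Proof of Theorem \ref{T: criterion}]
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are clear. The implication (2)$\Rightarrow$(3) is Theorem \ref{T: range}(a) with $\tau(A)=\infty$.

Assume (4), and let $H$ be a very ample divisor. For every $i$, the sheaf $\Gr^F_i\cM\otimes\cO_X((n+1)H)$ is $0$-regular in the sense of Castelnuovo--Mumford, hence globally generated. Let $\cG$ be the coherent sheaf on $\PP(T^*X)$ associated with the graded $\Sym T_X$-module $\Gr^F_\bullet\cM$. Its support is $\PP(\Ch(\cM))$, and $\pi^*\Gr^F_i\cM\to\cG(i)$ is surjective for $i\gg0$.

Let $\Gamma$ be an irreducible curve in $\PP(\Ch(\cM))$. The pull-back of $\cG$ to the normalization of $\Gamma$, modulo torsion, is a nonzero vector bundle $G$. For $i\gg0$, its twist by $i\xi+(n+1)\pi^*H$ is globally generated. Hence
$$\frac{\deg G}{\operatorname{rank}G}+i\,\xi\cdot\Gamma+(n+1)\,\pi^*H\cdot\Gamma\geq0.$$
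Letting $i\to\infty$ gives $\xi\cdot\Gamma\geq0$, which is (1).
\end{proof}

\section{Counter-examples outside the stated ranges}
Both examples use the direct image $\cM$ of $\omega_Z$, for a smooth subvariety $Z\subset X$. Recall that $\Ch(\cM)=T^*_ZX$ and
$$\Gr^F_i\cM\simeq\omega_Z\otimes\Sym^{i-i_0}N_{Z/X}\quad\text{for }i\geq i_0.$$

We first show that Theorem \ref{T: range} is sharp. Fix $m,c\geq1$. Let $X$ be the projective completion of the total space of $\cO_{\PP^m}(-1)^{\oplus c}$, which is a smooth toric variety, and let $Z\simeq\PP^m$ be the zero section. It is the intersection of invariant divisors $D_1,\dots,D_c$ with $\cO_X(D_j)|_Z=\cO(-1)$. Hence $B=\PP(T^*_ZX)\simeq\PP^m\times\PP^{c-1}$, and $\xi$ has bidegree $(-1,1)$ on it. If $\cL$ is ample and $\cL|_Z=\cO(\ell)$, then
$$\tau(\cL)=\ell,\qquad\nu=m.$$

Let $0\leq p\leq c$ and $i\geq i_0$. The bundle $T^p_X|_Z$ surjects onto $\wedge^pN_{Z/X}$. So $T^p_X\otimes\Gr^F_i\cM\otimes\cL$ surjects onto $\omega_Z(\ell-(i-i_0)-p)$. Since $H^m$ is right exact on $Z$, we get
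$$H^m(X,T^p_X\otimes\Gr^F_i\cM\otimes\cL)\neq0\quad\text{whenever }\ i-i_0+p\geq\tau(\cL).$$
Thus the vanishing fails as soon as the inequality in (a) does, and it fails in degree $k=\nu$.

The term $|\bd|$ in (a) is needed as well. Take $p=0$, $D'=D_1+\dots+D_c$, and $\bd$ such that $A=\cL(-\bd D')$ is ample. Then $\tau(A)=\ell+|\bd|$, and (a) reads $i-i_0<\ell$. This is again the exact range of vanishing.

Finally, Theorem \ref{T: criterion} does not extend to pairs for which $T_X(-\log D)$ is only globally generated. Let $X\subset\PP^5$ be a smooth quadric, $D=0$, and $Z\subset X$ a plane. Since $X$ is homogeneous, $T_X$ is globally generated and $\xi$ is nef on all of $\PP(T^*X)$. The normal bundle sequence
$$0\to N_{Z/X}\to\cO_Z(1)^{\oplus3}\to\cO_Z(2)\to0$$
is a twist of the Euler sequence, so $N_{Z/X}\simeq\Omega^1_Z(2)$. Therefore
$$H^1\big(X,\Gr^F_{i_0+1}\cM\otimes\cO_X(1)\big)=H^1(\PP^2,\Omega^1_{\PP^2})\neq0.$$
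So (1) holds and (4) fails.

\begin{thebibliography}{WeiB}

\bibitem[BG71]{BG71} S.~Bloch and D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem[DV]{DV} D.~Davis and K.~Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem[Dut]{Dut} Y.~Dutta, \emph{Vanishing for Hodge ideals on toric varieties}, arXiv:1807.11911.

\bibitem[Fuj07]{Fuj07} O.~Fujino, \emph{Multiplication maps and vanishing theorems for toric varieties}, Math. Z. \textbf{257} (2007), 631--641.

\bibitem[Kle74]{Kle74} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[MP19]{MP19} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[PS13]{PS13} M.~Popa and C.~Schnell, \emph{Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma \textbf{1} (2013), e1.

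\bibitem[Sab99]{Sab99} C.~Sabbah, \emph{On a twisted de Rham complex}, Tohoku Math. J. \textbf{51} (1999), 125--140.

\bibitem[SS]{SS} C.~Sabbah and C.~Schnell, \emph{The MHM Project}, manuscript available online.

\bibitem[Sa88]{Sa88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa90]{Sa90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sch16]{Sch16} C.~Schnell, \emph{On Saito's vanishing theorem}, Math. Res. Lett. \textbf{23} (2016), 499--527.

\bibitem[Wei20]{Wei20} C.~Wei, \emph{Logarithmic comparison with smooth boundary divisor in mixed Hodge modules}, Michigan Math. J. \textbf{69} (2020), 201--223.

\bibitem[WeiB]{WeiB} C.~Wei, \emph{Bott Vanishing via Hodge Theory}, arXiv:2310.17380.

\bibitem[WeiT]{WeiT} C.~Wei, \emph{On the Hodge theory of toroidal embeddings and corresponding vanishings}, arXiv:2410.09899.

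\bibitem[Zin]{Zin} J.~Zintl, \emph{A Barth--Lefschetz theorem for toric varieties}, arXiv:math/0112198.

\end{thebibliography}

\end{document}
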